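\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\cN}{{\cal N}}
\newcommand{\cT}{{\cal T}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cW}{{\cal W}}
\newcommand{\AD}{\mathrm{AD}}
\newcommand{\tr}{\mathrm{Tr}\,}
\newcommand{\tu}{\tilde u}
\newcommand{\tV}{\tilde V}
\newcommand{\rt}{\tilde r}

\title{Duality and Enhanced Supersymmetry\\ at $\cN=1$ Argyres-Douglas Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the infrared physics of the $\cN=1$ Argyres-Douglas (AD) points
that Eguchi and Sugawara found in $U(N)$ gauge theory with an adjoint field and
$W'(x)=x^n$. For $N/2<n<N$ each point has a dual description: the $\cN=2$ theory
$(A_1,A_{M-1})$, with $M=2n-N$, coupled to singlets by an explicit
superpotential. We derive the duality by Higgsing, and we prove that the vacua,
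the anomalies and the full superconformal indices of the two sides agree for all
$N$ and $n$. There are two main regimes.

(1) For $4n+4\le 3N$ the infrared theory is $(A_1,A_{M-1})$ together with free
fields. Its interacting sector has $\cN=2$ supersymmetry, so it is not the new
$\cN=1$ theory that had been conjectured.

(2) For larger $n$, apart from cases that we list, there is an interacting
$\cN=1$ fixed point. We find its scaling dimensions.

A similar duality holds for the $(A_1,A_{N-1})$ theory deformed by any one
generator of its Coulomb branch.
\end{abstract}

\section{Introduction}

The chiral sector of a softly broken $\cN=2$ gauge theory can be solved exactly
\cite{CIV,CDSW,CSW}, and the solution contains vacua where mutually non-local
monopoles stay massless \cite{AD}. Locating such a vacuum is much easier than
identifying its infrared fixed point. The solution gives ratios of scaling
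exponents, but it does not show which symmetries emerge at low energy.

Consider $U(N)$ gauge theory with an adjoint field $\Phi$ and superpotential
$\tr W(\Phi)$, where $W'(x)=x^n+\sum_{m<n}g_mx^m$. Its vacua are the solutions
of the factorization equations \cite{CIV,CSW}
\begin{equation}
y_{\cN=2}^2=P_N(x)^2-4\Lambda^{2N}=H(x)^2F(x),\qquad
y_{\cN=1}^2=W'(x)^2+f(x)=\tilde H(x)^2F(x),
\label{fact}
\end{equation}
with $\deg f<n$. Eguchi and Sugawara \cite{ES} showed that for $W'=x^n$ and
$N/2+1\le n\le N-1$, $\binom{n}{N-n}$ branches of vacua meet at
$P_N=x^N-2\Lambda^N$, where the monopole condensates vanish. They conjectured
that these points are a new class of $\cN=1$ superconformal field theories
(SCFTs), and they proposed the dimensions
\begin{equation}
\Delta(g_m)=\frac{6(n-m)}{N+2n+2}.
\label{ESdim}
\end{equation}
These points and the borderline case $n=(N+1)/2$ were studied further in
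\cite{Bertoldi,Shih}.

Later work treated the underlying $\cN=2$ SCFT, deformed by a Coulomb branch
operator. Central charges were computed on the assumption that no unseen
symmetry emerges \cite{Gia,XY,XieYan}. Bolognesi, Giacomelli and Konishi
\cite{BGK} found that the case $N=3$ flows to a free chiral field. Xie and Yan
\cite{XieYan} found from the index that the lowest Coulomb branch operator
leads to free chiral fields for every $N$. For the second lowest operator and odd
$N\ge9$ they detected an accidental $U(1)$ symmetry. Dualities based on the
lowest operator appear in \cite{MNS23}. Our main tool is the $\cN=1$ Lagrangian
description of Maruyoshi and Song \cite{MS,BG}; see \cite{CS,HRW} for other
Lagrangians of the same theories and index identities among them. To our
knowledge the fixed point for general $n$ has not been identified.

Throughout we take $N/2<n<N$ and write
\begin{equation}
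h=N-n,\qquad M=2n-N,\qquad k_N=\lfloor N/2\rfloor+1 .
\end{equation}
Let $\AD_N$ be the $(A_1,A_{N-1})$ theory, with curve
$y^2=x^N+\sum_ku_kx^{N-k}$ \cite{EHIY}. Thus $\AD_1$ is empty and $\AD_2$ is a
free hypermultiplet. The $u_k$ with $k>k_N$ are Coulomb branch operators of
dimension $2k/(N+2)$. The $u_k$ with $2\le k\le k_N$ are couplings, which
multiply $\cN=1$ chiral operators $V_k$ in the superpotential. We study two
theories:
\begin{itemize}
\item $\cT_{N,n}$, which is $\AD_N$ with superpotential $u_{n+1}$;
\item $\cE_{N,n}$, the AD point of the $U(N)$ theory with $W'=x^n$, in which
$u_1,\dots,u_{k_N}$ are dynamical fields.
\end{itemize}
Both have an R-symmetry with $R(u_k)=2k/(n+1)$. We say that an operator has
\emph{weight} $w$ if $R=2w/(n+1)$, so $V_k$ has weight $n+1-k$. Quantities in
$\AD_M$ carry a tilde. Our results are the following.

\medskip\noindent
(1) $\cT_{N,n}$ is dual to $\AD_M$ coupled to one singlet of weight $(M+1)/2$ if
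$N$ is odd, or to two singlets of weights $M/2$ and $M/2+1$ if $N$ is even.

\medskip\noindent
(2) Up to free photons, $\cE_{N,n}$ is dual to $\AD_M$ with dynamical
$\tu_1,\dots,\tu_{k_M}$ and superpotential
\begin{equation}
\cW=\sum_{k=2}^{k_M}\tu_k\tV_k-\frac1{n+1}\sum_{i=1}^Mx_i^{n+1},\qquad
\prod_{i=1}^M(x-x_i)=x^M+\sum_{k=1}^M\tu_kx^{M-k}.
\label{Wdual}
\end{equation}

\noindent
(3) The infrared limit of $\cE_{N,n}$ is given by the table below, together
with free fields. The Coulomb branch operators $\tu_k$ have dimension $k\delta$.
\begin{center}
\begin{tabular}{c|p{6.6cm}|p{4.1cm}|c}
& range & interacting sector & $\delta$\\ \hline
(a) & $M\le2$ & none & \\
(b) & $M\ge3$ and $4n+4\le3N$; also $(N,n)=(9,6)$ & $\AD_M$, with $\cN=2$ & $2/(M+2)$\\
(c) & all cases not in (a), (b), (d) & $\cN=1$ SCFT & $3/(n+1)$\\
(d) & $M\ge3$, and either $n=N-1$ or $n=N-2$ with $N$ even & $\cN=1$ SCFT with an
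emergent $U(1)$ & see \eqref{root}
\end{tabular}
\end{center}
Rows (a) and (b) also hold for $\cT_{N,n}$. At large $N$ they cover half of the
range of $n$, and there the conjecture of \cite{ES} fails.

The statements about vacua, anomalies and indices are proved below, starting from
\eqref{fact}, the known central charges and the index integrals of \cite{MS}.
The statements about renormalization group flows are field theory derivations and
not mathematical theorems. They assume that the Lagrangians of \cite{MS} flow to
$\AD_N$, that a non-zero holomorphic coupling can be varied without a phase
transition, and that $a$-maximization in the dual theory misses no further
symmetry. Result (2) also uses an identification of curves, stated in section 3.2.

Section 2 finds the dual curve from the factorization equations. Section 3
derives the duality, and section 4 proves the equality of indices. Section 5
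obtains the table, and section 6 contains comments.

\section{Branches of Vacua and the Dual Curve}

Put $A(x)=P_N(x)+2\Lambda^N=x^N+\sum_ku_kx^{N-k}$. Near the AD point the
polynomial $A-4\Lambda^N$ has simple zeros and is prime to $A$. By \eqref{fact}
it divides $F$, so $W'^2+f=(A-4\Lambda^N)B$ with $B$ monic of degree $M$. The
product of the two curves in \eqref{fact} is a square, hence $AB=C^2$ with $C$
monic of degree $n$. Now $C^2-W'^2=f+4\Lambda^NB$ has degree less than $n$,
which forces $C=W'$. These steps can be reversed, so the vacua near the AD point
are exactly the solutions of
\begin{equation}
A(x)\,B(x)=W'(x)^2 .
\label{AB}
\end{equation}
For generic $W'$, each zero of $W'$ is a double zero of $A$, a double zero of
$B$, or a simple zero of both. The number of vacua that meet at $W'=x^n$ is
therefore
\begin{equation}
\sum_{\substack{0\le l\le M\\ l\equiv M\bmod2}}
\frac{n!}{l!\,\big(\frac{N-l}2\big)!\,\big(\frac{M-l}2\big)!}\,.
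\end{equation}
The term $l=M$ counts the branches of \cite{ES,CSW}. The other terms count
branches with fewer photons.

For a polynomial $C$, let $\sum_CW$ be the sum of $W$ over the zeros of $C$, with
multiplicity. For $k<2N$, $\langle\tr\Phi^k\rangle$ is the $k$-th power sum of
the zeros of $P_N$ \cite{CDSW}. Dropping a constant $2\Lambda^N$ when $n=N-1$,
we get from \eqref{AB}
\begin{equation}
\langle\tr W(\Phi)\rangle=\sum_AW=\widetilde W,\qquad
\widetilde W\equiv2\sum_{W'}W-\sum_BW .
\label{Wt}
\end{equation}

Equations \eqref{AB} and \eqref{Wt} treat $A$ and $B$ alike. So let us regard
$\tilde y^2=B(x)$, the local form of the $\cN=1$ curve, as the \emph{Seiberg-Witten}
curve of $\AD_M$, with all its coefficients $\tu_k$ dynamical and with
superpotential $\widetilde W$. For generic $W'$ the vacua of this theory are the
critical points of $\widetilde W$ on the strata where $B$ has a given number of
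double zeros. The distinct zeros $x_i$ of $B$ are local coordinates on a stratum,
and the equations are $W'(x_i)=0$. These say that $B$ divides $W'^2$. Hence the
two theories have the same vacua and the same superpotential in each vacuum.
Since $A$ and $B$ have the same simple zeros, the photons attached to the small
cycles also have the same couplings.

We shall need to know that no other superpotential does this. Fix a generic $W'$
with zeros $e_1,\dots,e_n$. Let $S$ be the set of $M$-tuples of these zeros in
which none occurs more than twice. The key fact is:
\begin{quote}
$(\ast)$ \ A polynomial $G(x_1,\dots,x_M)$ of degree at most $n$ that vanishes
on $S$ has the form $\sum_ic_iW'(x_i)$ with constant $c_i$. In particular $G=0$
if $\deg G<n$.
\end{quote}
To prove it, subtract multiples of $W'(x_i)$ to remove the monomials $x_i^n$.
Suppose that the remainder is non-zero, and let $\prod x_i^{d_i}$ be a monomial
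of top degree in it. Then $d_i+1\le n$ and $\sum(d_i+1)\le n+M\le2n$. Cut
consecutive segments $S_i$ of lengths $d_i+1$ from the list
$e_1,\dots,e_n,e_1,\dots,e_n$. Each segment has distinct entries, and
$S_1\times\dots\times S_M\subset S$. But by Alon's Combinatorial Nullstellensatz
\cite{Alon}, a polynomial with a top-degree monomial $\prod x_i^{d_i}$ cannot
vanish on a product of sets of sizes $d_i+1$. This contradiction proves $(\ast)$.

Give $g_m$ weight $n-m$. Let $U$ be any polynomial of weight $n+1$ in the $\tu_k$
and $g_m$ which is critical, on the appropriate stratum, at every solution of
\eqref{AB}, and which has the value \eqref{Wt} there. As a function of the $x_i$
it is symmetric, so $\partial_iU=\partial_jU$ when $x_i=x_j$. Hence every
$\partial_iU$ vanishes on $S$. By $(\ast)$ and symmetry,
$\partial_1U=cW'(x_1)+c'\sum_{i>1}W'(x_i)$, where $c$ and $c'$ have weight zero.
The equality $\partial_2\partial_1U=\partial_1\partial_2U$ gives $c'=0$. So
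$U-c\sum_BW$ depends only on the $g_m$. Since $\sum_BW$ takes different values
in different vacua, \eqref{Wt} gives $c=-1$ and
\begin{equation}
U=\widetilde W .
\label{unique}
\end{equation}

\section{Duality for $W'(x)=x^n$}

\subsection{The Deformed AD Theory}

We first recall the Lagrangians of \cite{MS}, with flipping fields as in
\cite{BG}. For $N=2r+1$ the gauge group is $USp(2r)$, with an adjoint $\phi$ and
two fundamentals $Q,Q_0$. We set $m_j=Q\phi^{2j+1}Q$ and
$\chi(z^2)=\det(z-\phi)$. For $N=2r$ the gauge group is $SU(r)$, with an adjoint
$\phi$ and one flavor $Q,\bar Q$. We set $m_j=\bar Q\phi^jQ$ and
$\chi(x)=\det(x-\phi)$. Writing $\chi(x)=x^r+\sum_j\chi_jx^{r-j}$, the
superpotentials are
\begin{align}
\cW_{2r+1}&=\sum_{j=0}^{r-1}\alpha_jm_j+\sum_{j=1}^r\beta_j\chi_j+Q_0\phi\,Q_0,
\label{Lodd}\\
\cW_{2r}&=\sum_{j=0}^{r-2}\alpha_jm_j+\sum_{j=2}^r\beta_j\chi_j .
\label{Leven}
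\end{align}
Here $\alpha_j=u_{N-j}$ and $\beta_k=V_k$ for $2\le k\le r$. The operator
$V_{r+1}$ is $QQ_0$ for odd $N$, and it is the moment map $m_{r-1}$ for even $N$.

Now add $-\lambda\alpha_{h-1}=-\lambda u_{n+1}$. For small $\lambda$ the gauge
theory first reaches $\AD_N$ and then follows the flow $\cT_{N,n}$. For large
$\lambda$ it is Higgsed at weak coupling, and we can read off the light fields.
By holomorphy the two regimes have the same infrared limit. We normalize
$\lambda=1$.

Integrating out $\alpha_0,\dots,\alpha_{h-1}$ sets $m_j=\delta_{j,h-1}$ for
$j<h$. Put $d=h$ for $SU(r)$ and $d=2h$ for $USp(2r)$. In the second case let
$\bar Q$ be the symplectic dual of $Q$. In both cases
$\bar Q\phi^iQ=\delta_{i,d-1}$ for $i<d$. The matrix
$(\bar Q\phi^{i+j}Q)_{0\le i,j<d}$ is then invertible, so color space is the
direct sum of
\[
K=\langle Q,\phi Q,\dots,\phi^{d-1}Q\rangle,\qquad
K'=\{v:\ \bar Q\phi^iv=0\ \text{for}\ i<d\}.
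\]
Fixing this basis of $K$ breaks the gauge group to $SU(\rt)$ or $USp(2\rt)$,
where $\rt=r-h=\lfloor M/2\rfloor$.

The map $\phi$ sends each basis vector of $K$ but the last to the next one, and
$\bar Q$ reads off the last component. Also, for $v\in K'$ the $K$-component of
$\phi v$ is killed by $\bar Q\phi^i$ for $i<d-1$, so it is proportional to $Q$.
Therefore
\begin{equation}
\phi=\begin{pmatrix}\phi_K&Q\,\bar Q'\\ Q'\bar Q&\phi'\end{pmatrix},
\end{equation}
where $\phi_K$ is a companion matrix and $Q',\bar Q'$ are quarks of the unbroken
group. For $USp$, $\bar Q'$ is proportional to the dual of $Q'$. Let $D(x)$ be
the characteristic polynomial of $\phi_K$, with $x=z^2$ for $USp$. It has degree
$h$ in $x$. Put $m(x)=\sum_jm_jx^{-j-1}$, and define $m'(x)$ and $\chi'(x)$ in the same
way from the primed fields. The Schur complement formula gives
\begin{equation}
\chi(x)=\chi'(x)\big(D(x)-m'(x)\big),\qquad m(x)=\chi'(x)/\chi(x).
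\label{Schur}
\end{equation}

By \eqref{Schur}, the $r+\rt$ functions $(\chi_1,\dots,\chi_r;\,m_h,\dots,m_{r-1})$
are related to
\[
(D_1,\dots,D_h;\ \chi'_1,\dots,\chi'_{\rt};\ m'_0,\dots,m'_{\rt-1})
\]
by an invertible polynomial change of variables that preserves weights. Indeed,
the first set determines $\chi'$ as the polynomial part of $m\chi$, and it then
determines $D-m'=\chi/\chi'$. So an invertible redefinition of the multipliers,
with field-dependent coefficients, gives
\begin{equation}
\sum_{j=h}^{r-1}\alpha_jm_j+\sum_{j=1}^r\beta_j\chi_j
=\sum_{j=1}^h\gamma_jD_j+\sum_{j=0}^{\rt-1}\alpha'_jm'_j
+\sum_{j=1}^{\rt}\beta'_j\chi'_j .
\label{redef}
\end{equation}
The singlets $\gamma_j$ and $D_j$ are massive. The field $\alpha'_j$ has weight
$M-j$, and $\beta'_j$ has weight $n+1-j$.

For odd $N$ it remains to decompose $Q_0\phi Q_0$. At $D=x^h$ this quadratic form
has corank one on $K$. The component $X$ of $Q_0$ along $\phi^{2h-1}Q$ stays
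massless, and we are left with $Q_0'\phi'Q_0'+2X\,Q'Q_0'$, up to a sign. The
singlet $X$ is proportional to $QQ_0$ and has weight $(M+1)/2$. Together with
\eqref{redef} this is $\cW_M$ with $X$ coupled to $\tV_{k_M}$.

For even $N$ we first supply the missing multiplier. Add
$\alpha_{r-1}(m_{r-1}-X)$ to \eqref{Leven}, where $\alpha_{r-1}$ and $X$ are a
massive pair and $X$ has weight $M/2$. The condition $\chi_1=0$ eliminates $D_1$.
In \eqref{redef}, $\beta'_1$ gives a mass to $\tr\phi'$. The result is $\cW_M$
with two extra singlets. One is $X$. The other is $\alpha'_{\rt-1}$, which has
weight $M/2+1$ and multiplies the moment map.

Instantons in the broken part of the gauge group can add further terms. The
R-symmetry is non-anomalous, so these terms are polynomials of weight $n+1$ in
the light fields. This establishes result (1). Note that
$\tu_k=\alpha'_{M-k}=-V_{n+1-k}+\cdots$. The Coulomb branch operators of the dual
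theory come from superdescendants in the original one.

\subsection{The $U(N)$ Gauge Theory}

At low energy $\cE_{N,n}$ consists of $\AD_N$, the singlets $u_1,\dots,u_{k_N}$
coupled to the $V_k$, and the superpotential $\sum_AW=-u_{n+1}+\cdots$. There
are also $k_N$ photons. They are infrared free, and we leave them implicit. (For
even $N$ one of them gauges the flavor $U(1)$.)

The singlets $u_k$ are still present after the Higgsing. Write $Y_k$ for those
with $n+1-k_N\le k\le k_N$. The others, together with the singlets of result (1),
have the weights $1,\dots,k_M$, once each. These are the weights of the
non-Coulomb coefficients of the curve of $\AD_M$. We identify that curve with
$\tilde y^2=B(x)$. On the branches of \cite{ES} this is the statement that the
two descriptions have the same photon couplings, and we adopt it on all branches.

The $Y_k$ are all massive. To see this, take $Y_k$ and $Y_l$ with $k+l=n+1$ and
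$k\le l$. The coupling $g_{l-1}$ multiplies $\tr\Phi^l/l=-u_l+\cdots$, which is a
polynomial in elementary singlets. So $g_{l-1}$ enters the dual superpotential
only through this tree-level term. If there were no mass term $Y_kY_l$, the
F-term of $Y_l$ would be an equation $-g_{l-1}+\dots=0$ of weight $k$ that does
not contain $Y_k$. Eliminate the $Y_j$ with $j<k$ by means of $A=W'^2/B$. This
gives a non-zero polynomial in the $\tu_j$ and $g_m$, of weight $k<n$, which
vanishes in every vacuum. That contradicts $(\ast)$.

Integrating out the $Y_k$ leaves a polynomial of weight $n+1$ on the Coulomb
branch of the dual theory. It must reproduce the vacua and \eqref{Wt}, so by
\eqref{unique} it is $\widetilde W$. At $W'=x^n$ this is result (2). For later
use we expand it:
\begin{equation}
-\frac1{n+1}\sum_ix_i^{n+1}=-\frac12\sum_{k=h+1}^M\tu_k\tu_{n+1-k}
+(\text{terms with three or more factors}).
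\label{quad}
\end{equation}

\subsection{Anomalies}

The anomalies give a check that does not use the Lagrangians. Put
$\sigma_N=48(a-c)$ and $\rho_N=4a-2c$ for $\AD_N$. The known central charges
\cite{ST,MS} give
\begin{equation}
(\sigma_N,\rho_N)=\begin{cases}
\Big(-\dfrac{N-1}{N+2},\ \dfrac{(N-1)(2N+1)}{4(N+2)}\Big)&N\ \text{odd},\\[3mm]
\Big(-2,\ \dfrac{(N+1)(N-2)}{2(N+2)}\Big)&N\ \text{even}.
\end{cases}
\end{equation}
For $R=\zeta R_{\cN=2}+2(1-\zeta)I_3$ we have
\begin{equation}
\tr R=\sigma_N\zeta,\qquad \tr R^3=\sigma_N\zeta^3+12\rho_N\zeta(1-\zeta)^2 .
\label{anom}
\end{equation}
Let $L=2(n+1)=N+M+2$. In $\cT_{N,n}$ we have $\zeta=(N+2)/L$ and $1-\zeta=M/L$.
In the dual theory $N$ and $M$ are exchanged. Put $e=M-N$. Subtracting the
contribution of $\AD_M$ from that of $\AD_N$ gives
\begin{equation}
(L\,\tr R,\ L^3\,\tr R^3)=\begin{cases}(e,\ e^3)&N\ \text{odd},\\
(2e,\ 2e^3+24e)&N\ \text{even}.\end{cases}
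\end{equation}
The singlets of result (1) have $L(R-1)=e$ for odd $N$ and $L(R-1)=e\pm2$ for
even $N$. They supply exactly these amounts.

\section{Equality of the Superconformal Indices}

We use the elliptic gamma function and the abbreviations
\[
\Gamma(z)=\prod_{i,j\ge0}\frac{1-p^{i+1}q^{j+1}/z}{1-p^iq^jz},\qquad
\kappa=(p;p)_\infty(q;q)_\infty,\qquad [i,j]=\prod_{k=i}^j\Gamma(\xi^k).
\]
A sign $\pm$ in an argument means the product over both signs. Let $I_N$ be the
index of $\AD_N$ as a function of $p$, $q$ and $\xi=(pq/t)^{2/(N+2)}$. For even
$N$ it also depends on a flavor fugacity $y$. The deformation by $u_{n+1}$ sets
$pq=\xi^{n+1}$, and a chiral field of weight $w$ then contributes
$\Gamma(\xi^w)$. We prove that, at $pq=\xi^{n+1}$,
\begin{equation}
I_N=\begin{cases}\Gamma(\xi^{(M+1)/2})\,I_M&N\ \text{odd},\\
\Gamma(\xi^{M/2})\,\Gamma(\xi^{M/2+1})\,I_M&N\ \text{even},\end{cases}
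\label{index}
\end{equation}
where both sides have the same $p,q,\xi,y$. The reflection formula
$\Gamma(z)\Gamma(pq/z)=1$ becomes
\begin{equation}
[i,j]\,[n+1-j,\,n+1-i]=1 .
\label{refl}
\end{equation}
So \eqref{index} implies $[1,k_N]\,I_N=[1,k_M]\,I_M$, which is the identity
required by result (2).

By analyticity it is enough to take $|p|$ and $|q|$ close to $|\xi|^{(n+1)/2}$,
with $p/q$ generic. Then $\Gamma(\xi^w)$ is finite and non-zero for real $w$ with
$0<|w|<n+1$. The proof is a residue calculation of the kind used in \cite{vDS}.
The relation between such residues and Higgsing is familiar from \cite{GRR}.

Let $\tau$ be the fugacity of the adjoint field: $\tau=\xi^{1/2}$ for odd $N$ and
$\tau=\xi$ for even $N$. Put
$G_c(z)=\Gamma(\tau(z/c)^{\pm1})/\Gamma((z/c)^{\pm1})$, and define the following
integrals over the unit torus:
\begin{align}
K^A_r[g]&=\frac{(\kappa\Gamma(\tau))^r}{r!}\oint\prod_{i<j}G_{z_j}(z_i)
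\prod_ig(z_i)\frac{dz_i}{2\pi iz_i},\\
K^C_r[g]&=\frac{(\kappa\Gamma(\tau))^r}{2^rr!}\oint\prod_{i<j}G_{z_j}(z_i^{\pm1})
\prod_ig(z_i)\frac{dz_i}{2\pi iz_i}.
\end{align}
In $K^C$ we require $g(z)=g(1/z)$. Suppose that $g=\Gamma(c/z)\hat g(z)$, and
that the pole at $z=c$ leaves the unit disc as a parameter is varied. The
analytic continuation of the integral is then
\begin{equation}
K^A_r[g]+\Gamma(\tau)\hat g(c)\,K^A_{r-1}[g\,G_c(z)]
\quad\text{or}\quad
K^C_r[g]+\Gamma(\tau)\hat g(c)\,K^C_{r-1}[g\,G_c(z^{\pm1})].
\label{cross}
\end{equation}
To see this, take $|c|$ close to $1$ and write each contour as the unit circle
plus a small loop around $c$. The factors $G$ are regular near the torus. A term
with two variables on the loop vanishes, because $G_c$ has a zero at $z=c$ that
cancels the pole of $g$. The $r$ terms with one variable on the loop are equal,
and $\Gamma(c/z)/z$ has residue $1/\kappa$. In $K^C$ we keep $c\ne\pm1$, and a
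second loop around $1/c$ doubles the result. For $K^A$ the same formula holds
when $g=\Gamma(z/c)\hat g(z)$ and $c$ enters the disc.

\subsection{Odd $N$}

For $N=2r+1$ the index is \cite{MS}
\begin{equation}
I_N=\frac{[r+2,N]}{[1,r]}\,K^C_r[g],\qquad
g(z)=\frac{\Gamma(\tau z^{\pm2})}{\Gamma(z^{\pm2})}\,
\Gamma(az^{\pm1})\,\Gamma(bz^{\pm1}),
\end{equation}
with $a=(pq/\tau)^{1/2}$ and $b=(pq)^{1/2}\tau^{-2r-3/2}$. It is defined for
$|b|<1$ and continued from there. At $(pq)^{1/2}=\tau^{n+1}$ we have
$a=\tau^{n+1/2}$ and $b=\tau^{1/2-h}$. Treat $b$ as an independent variable and
write
\begin{equation}
[n+1,N]=\prod_{i=0}^{h-1}\Gamma(b^2\tau^{2i+1})^{-1}.
\label{zero}
\end{equation}
The factor $i=h-1$ vanishes at $b=\tau^{1/2-h}$.

As $|b|$ grows to this value, \eqref{cross} applies in turn to the poles
$c_i=b\tau^i$, for $i=0,\dots,h-1$. After $i$ residues the product of the $G$'s
telescopes, and $g$ is replaced by
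\begin{equation}
g_i(z)=\frac{\Gamma(\tau z^{\pm2})}{\Gamma(z^{\pm2})}\,\Gamma(az^{\pm1})\,
\frac{\Gamma(b\tau^iz^{\pm1})\,\Gamma(\tau z^{\pm1}/b)}{\Gamma(\tau^{1-i}z^{\pm1}/b)} .
\end{equation}
Since $|pb|$ and $|qb|$ stay below $1$, the only poles of $g_i$ that can meet the
circle are $c_i^{\pm1}$. The residue there gives the factor
\begin{equation}
\Gamma(\tau)\hat g_i(c_i)=\Gamma(b^2\tau^{2i+1})\,
\frac{\Gamma(\tau^{i+1})\,\Gamma(\tau^{1-i}/b^2)}{\Gamma(\tau^{-2i}/b^2)}\,
\Gamma(ac_i^{\pm1}).
\label{step}
\end{equation}
At $b=\tau^{1/2-h}$ the only singular gamma function in \eqref{step} is the first
one, for $i=h-1$. So the zero of \eqref{zero} removes every term except the one
with $h$ residues. In that term the first factors of \eqref{step} cancel
\eqref{zero}. The other factors multiply to
\[
\prod_{i=0}^{h-1}\frac{\Gamma(\tau^{i+1})\Gamma(\tau^{2h-i})}{\Gamma(\tau^{2h-1-2i})}
=[1,h],\qquad
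\prod_{j=n+1-h}^{n+h}\Gamma(\tau^j)=\Gamma(\tau^{M+1}),
\]
where the second equality uses reflection.

In $g_h$ the factors $\Gamma(b\tau^hz^{\pm1})$ and $\Gamma(\tau^{1-h}z^{\pm1}/b)$
cancel. What remains is $g$ with $b$ replaced by
$\tau^{h+1/2}=(pq)^{1/2}\tau^{-2\rt-3/2}$, which is the integrand of $I_M$. Hence
\[
I_N=\Gamma(\xi^{(M+1)/2})\,\frac{[r+2,n]\,[1,h]}{[1,r]}\,K^C_{\rt}[g_h].
\]
By \eqref{refl}, $[r+2,n]=1/[1,\rt]$ and $[1,h]/[1,r]=[\rt+2,M]$. This proves
\eqref{index} for odd $N$.

\subsection{Even $N$}

For $N=2r$ let $y$ be the fugacity of the baryon. Extracting the coefficient of
$y^\nu$ turns the $SU(r)$ integral of \cite{MS} into a $U(r)$ integral:
\begin{equation}
I_N^{(\nu)}=\frac{[r+2,N]}{\kappa\,[1,r]}\,J_r(a,b),\qquad
J_r(a,b)=K^A_r\big[z^{-\nu}\Gamma(a/z)\Gamma(bz)\big],
\end{equation}
with $a=b=(pq)^{1/2}\xi^{-r}$. We continue each coefficient separately. Treat $a$
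and $b$ as independent and put $v=ab$. Then
$[n+1,N]=\prod_{i=0}^{h-1}\Gamma(v\xi^i)^{-1}$, which vanishes at the required
value $v=\xi^{1-h}$.

Rescaling the $z_i$ shows that $J_r(\eta a,b/\eta)=\eta^{-\nu r}J_r(a,b)$, so we
may split $v$ as we like. Put $k=\lceil h/2\rceil$ and $l=\lfloor h/2\rfloor$.
Continue first $a$ to $\xi^{1/2-k}$, and then $b$ to $\xi^{1/2-l}$. Along the way
$|pa|$, $|qa|$, $|pb|$ and $|qb|$ stay below $1$. After $i$ residues in the first
stage and $j$ in the second, the integrand has
\begin{equation}
g_{ij}(z)=z^{-\nu}\,
\frac{\Gamma(a\xi^i/z)\,\Gamma(b\xi^jz)\,\Gamma(\xi z/a)\,\Gamma(\xi/(bz))}
{\Gamma(\xi^{1-i}z/a)\,\Gamma(\xi^{1-j}/(bz))},
\qquad i\le k,\quad j\le l .
\end{equation}
The poles that cross the circle, and the factors that they give, are
\begin{align}
c&=a\xi^i\ \ (j=0):& &c^{-\nu}\,\Gamma(v\xi^i)\,\Gamma(\xi^{i+1}),\\
c&=1/(b\xi^j):& &c^{-\nu}\,\Gamma(v\xi^{i+j})\,\Gamma(\xi^{j+1})\,
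\frac{\Gamma(\xi^{1-j}/v)}{\Gamma(\xi^{1-i-j}/v)} .
\end{align}
At $v=\xi^{1-h}$ the only singular factor is $\Gamma(v\xi^{h-1})$. So only the
term with $(i,j)=(k,l)$ survives. Its factors $\Gamma(v\xi^i)$ cancel $[n+1,N]$,
and the other gamma functions multiply to
$[1,k]\,[1,l]\,[k+1,h]/[1,l]=[1,h]$. The poles used are
$a,a\xi,\dots,a\xi^{h-1}$, and
$g_{kl}=z^{-\nu}\Gamma(a\xi^h/z)\Gamma(b\xi^hz)$. Thus
\begin{equation}
[n+1,N]\,J_r(a,b)=\big(a^h\xi^{h(h-1)/2}\big)^{-\nu}\,[1,h]\,
J_{\rt}(a\xi^h,b\xi^h).
\end{equation}

Both sides scale in the same way with $\eta$, so we may return to
$a=b=\xi^{(1-h)/2}$. There the monomial is $1$, and
$a\xi^h=(pq)^{1/2}\xi^{-\rt}$ is the value that appears in $I_M^{(\nu)}$.
Finally, \eqref{refl} gives $[r+2,n]=1/[1,\rt-1]$ and $[1,h]/[1,r]=[\rt+1,M]$.
Therefore $I_N^{(\nu)}=\Gamma(\xi^{\rt})\Gamma(\xi^{\rt+1})I_M^{(\nu)}$, which
proves \eqref{index} for even $N$.

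\section{Infrared Phases and Scaling Dimensions}

For $M\le2$ the dual theory is made of free fields with a polynomial
superpotential. It is infrared free, which gives row (a). From now on $M\ge3$.

A trial R-symmetry of the $\AD_M$ sector is labelled by one number $\delta$:
\[
\Delta(\tu_k)=k\delta\quad(k>k_M),\qquad \Delta(\tV_k)=3-k\delta .
\]
Two values matter:
\begin{equation}
\delta_*=\frac2{M+2},\qquad \delta_0=\frac3{n+1}.
\end{equation}
The first is the $\cN=2$ value. The second is the value given by the R-symmetry
that is visible in the original theory.

\subsection{The $\cN=2$ Phase}

Consider the dual superpotential as a perturbation of $\AD_M$ and free singlets.
A singlet of weight $k\le k_M$ has dimension $1\ge k\delta_*$, with equality only
for $k=M/2+1$. So a term of weight $n+1$ has
\begin{itemize}
\item $\Delta\ge(n+1)\delta_*$ if it contains no $\tV$;
\item $\Delta\ge3$ if it contains one $\tV$;
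\item $\Delta\ge4$ if it contains two or more.
\end{itemize}
There is therefore no relevant term when $(n+1)\delta_*\ge3$, that is, when
\begin{equation}
4n+4\le3N .
\label{window}
\end{equation}

Marginal terms occur only for even $M$. One is $\tu_{k_M}\tV_{k_M}$. If equality
holds in \eqref{window}, the monomials in the $\tu_k$ with $k\ge k_M$ are also
marginal. The unperturbed theory has a non-R symmetry under which the Coulomb
branch operators $\tu_k$ have charge $k$, the $\tV_k$ have charge $-k$, and the
singlet $\tu_{k_M}$ has charge $k_M+1$. Every marginal term has positive charge
under it. By the criterion of \cite{GKSTW}, exactly marginal deformations are the
quotient of the marginal couplings by the complexified symmetry group. Here the
quotient is a point, so these couplings flow to zero.

The infrared theory is thus $\AD_M$ with free singlets, and $\delta=\delta_*$.
The same holds for $(N,n)=(9,6)$. There a monomial of weight $7$ in
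$\tu_1,\tu_2,\tu_3$ has either at least four factors, or three factors that
include $\tu_3$, so it is irrelevant. This gives row (b).

The argument used only the weights and not the coefficients of the
superpotential, so it applies to $\cT_{N,n}$ as well. The superpotential still
lifts the Coulomb branch of $\AD_M$, since it is dangerously irrelevant. The
situation resembles the free magnetic phase of SQCD \cite{Seiberg}, with an
$\cN=2$ SCFT in place of the free gauge theory.

\subsection{The $\cN=1$ Phases}

In the remaining cases $\delta_0>\delta_*$, and \eqref{quad} contains relevant
terms. We locally maximize $\mathsf a=3\tr R^3-\tr R$ \cite{IW}. The constraints
are that each singlet has $\Delta\ge1$ \cite{KPS} and that each term of
\eqref{Wdual} has $\Delta\ge3$. Terms with $\Delta>3$ flow to zero.

Put $s=\delta/\delta_*=3\zeta$. By \eqref{anom}, the $\AD_M$ sector and a singlet
of dimension $\Delta$ contribute respectively
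\begin{equation}
\frac{d\mathsf a}{ds}=-\frac{s-1}3\big[12\rho_M(3-s)-\sigma_M(s+1)\big],\qquad
\frac{d\mathsf a}{d\Delta}=\frac83(\Delta-1)(\Delta-2).
\label{da}
\end{equation}
These are negative for $1<s<3$ and $1<\Delta<2$. So each singlet takes the lowest
dimension that the constraints allow.

Suppose first that $h\ge2$ for odd $M$, or $h\ge3$ for even $M$. Then
$n+1\ge2k_M+2$. Outside row (b) we also have $h\le M-1$, that is, $n+1\le2M$. So
\eqref{quad} contains a product of two Coulomb branch operators, which imposes
$\delta\ge\delta_0$. For such $\delta$ the terms $\tu_k\tV_k$ and unitarity
require $\Delta(\tu_k)\ge\max(1,k\delta)$, and these values satisfy all the other
constraints. By \eqref{da}, $\mathsf a$ then decreases with $\delta$. Hence
\begin{equation}
\delta=\frac3{n+1},\qquad
\Delta(\tu_k)=\max\Big(1,\ \frac{3k}{n+1}\Big)\quad(1\le k\le M).
\end{equation}
The singlets with $3k\le n+1$ are free. This is row (c). For example,
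$\cE_{7,5}$ is $\AD_3$ with superpotential $\tu_3^2$, plus free fields. That is
the theory of \cite{XY,BN}, with $a=263/768$.

The cases left are $h=1$, and $h=2$ with $M$ even. Now \eqref{quad} multiplies
every Coulomb branch operator $\tu_l$ by the singlet $\tu_{n+1-l}$. (For $h=1$
and even $M$ it also gives a mass to $\tu_{k_M}$.) For $\delta<\delta_0$ these
flipping terms are the strongest constraints on the singlets that they contain:
\begin{equation}
\Delta(\tu_{n+1-l})=\max(1,\ 3-l\delta).
\end{equation}
The singlets of weight at most $h$ are free. Each massless singlet of weight $k$
now has $\Delta>k\delta$, and it follows that all other terms of \eqref{Wdual}
are irrelevant. With $\Delta_l=l\delta_*$, the condition $d\mathsf a/ds=0$ reads
\begin{equation}
8\sum_{l=k_M+1}^M\Delta_l\,(\Delta_ls-1)\max(2-\Delta_ls,\,0)
=(s-1)\big[12\rho_M(3-s)-\sigma_M(s+1)\big].
\label{root}
\end{equation}

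Divide both sides by $(s-1)(3-s)$. Since $1<\Delta_l<2$, the left side then falls
monotonically from $+\infty$ to $0$ on $1<s<3$, while the right side is positive
and increasing. So there is exactly one root, and it is a maximum of $\mathsf a$.

We must check that this root has $\delta<\delta_0$. At $s=9/7$ the left side of
\eqref{root} is at most $2\sum\Delta_l$. The right side exceeds
$\frac{144}{49}\sum\Delta_l$, because
$\rho_M=\frac12\sum(2\Delta_l-1)>\frac12\sum\Delta_l$. The root therefore has
$s<9/7$, and $\delta_0/\delta_*\ge9/7$ in all these cases. This gives row (d),
with $\delta=s\delta_*$. As $\delta\ne\delta_0$, the superconformal R-symmetry
mixes with a $U(1)$ that the original theory does not show.

For $\cE_{5,4}$, \eqref{root} becomes $91s^2-15s-100=0$, so
$s=(15+5\sqrt{1465})/182$. The interacting sector is $\AD_3$ with $\tu_3$ flipped.
This is the theory $H_0^*$ of \cite{MNS18}, with $a\approx0.345$.

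\section{Summary and Comments}

The AD points with $W'=x^n$ admit a duality that exchanges the local $\cN=2$ and
$\cN=1$ curves and replaces $N$ by $2n-N$. In the dual description they are
$\cN=2$ SCFTs with free fields in the range \eqref{window}, and the remaining
fixed points can be found by $a$-maximization. We close with four comments.

\medskip\noindent
{\bf 1.} The dimensions \eqref{ESdim} assign $6/(N+2n+2)$ to each unit of weight.
This number is at most $\delta_*$, with equality only for $h=1$. It is therefore
smaller than $\delta$ in all of rows (b), (c) and (d). The normalization in
\cite{ES} gives dimension $3$ to a period around the small contour, which scales
with weight $n+1+N/2$. The superpotential is the integral around infinity, and by
\eqref{Wt} it has weight $n+1$.

\medskip\noindent
{\bf 2.} For $M=1$ and $M=2$, \eqref{index} gives the free-field indices of
\cite{BGK,XieYan} exactly and for every rank. For $M=3$ and $N\ge9$ it explains
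the accidental $U(1)$ seen in \cite{XieYan}, which belongs to the $\cN=2$
R-symmetry of $(A_1,A_2)$. The operator of weight $3$, which was tentatively
taken to be free there, is the Coulomb branch operator of dimension $6/5$. In
general, subtracting the operators that appear to violate unitarity does not
find this phase. In $\cT_{9,6}$ that procedure leaves $\tu_3$ with dimension
$9/7$, and for larger $N$ it removes $\tu_3$.

\medskip\noindent
{\bf 3.} Promoting $g_0,\dots,g_{k_N-1}$ to Lagrange multipliers removes
$u_1,\dots,u_{k_N}$ and turns $\cE_{N,n}$ back into $\cT_{N,n}$. So \eqref{Wt}
also determines the dual superpotential of $\cT_{N,n}$. For $\cT_{5,4}$ its
quadratic part is
\[
-2g_1g_2+g_0\tu_1+g_1\tu_2+g_2\tu_3-\tu_2\tu_3 ,
\]
which reduces to $-\frac12\tu_2\tu_3$. This theory therefore also flows to
$H_0^*$. Xie and Yonekura \cite{XY} asked whether it is free of accidental
symmetries, in which case it would have $a=633/2000$. The duality says that it
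is not.

\medskip\noindent
{\bf 4.} We have treated the maximal AD point of the theory without flavors.
Singular points on branches where both $P_N+2\Lambda^N$ and $P_N-2\Lambda^N$ have
double zeros are not covered, and neither are AD theories of other types. The
rule \eqref{cross} does not depend on the other factors in $g$, so it may be
useful for those cases too.

\end{document}
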